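\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\der}{\Longrightarrow}
\newcommand{\eqdef}{\triangleq}
\newcommand{\com}[1]{\overline{#1}}
\newcommand{\rv}[1]{\widetilde{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the Redundancy of Codes for Multiple\\ Reverse-Complement Duplications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the redundancy needed to correct $t$ reverse-complement duplications of length $k$ in a string of length $n$. Over any fixed alphabet it is $\Theta(\min\{n,t\log(k+n/t)\})$, uniformly for $2\leq k\leq n/2$ and all $t$ above a constant. In particular, long duplications, which cost one redundant symbol when they are disjoint, cost $\Theta(\log n)$ bits each when they may overlap. The reason is a rewriting theorem: a bounded number of duplications can hide an arbitrary change to a block of about $\frac12\log_q k$ letters. We deduce that the largest number of duplications correctable at a positive rate is $\Theta(n/\log k)$. Finally, we give a complete invariant for the existence of a common descendant. It yields the exact size of an optimal code once the number of duplications exceeds a constant multiple of $n/\log k$.
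\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{nformation} written into the genome of a living cell~\cite{Shi17} is exposed to the mutations of its host. Many of these are duplications, in which the cell inserts an extra copy of a segment it already contains. String-duplication systems~\cite{FarSchBru16} model this process. In a tandem duplication the copy is placed next to the original unchanged. In a reverse-complement duplication, which is also observed in nature~\cite{But02}, the copy is first reversed and complemented. Mutations accumulate over generations, so a storage scheme must withstand many of them, including duplications of material that earlier duplications created.

Tandem duplications of a fixed length $k$ are well understood. Every string has a unique root, and this leads to optimal codes for an unlimited number of errors~\cite{Jai17} and to asymptotically optimal codes for a prescribed number~\cite{KovTan18}. Longer tandem duplications are cheaper to correct. When $k-\log_q n\to\infty$, where $n$ is the code length and $q$ the alphabet size, almost every string is a root and the redundancy tends to zero.

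Much less is known about reverse-complement duplications. Ben-Tolila and Schwartz~\cite{BenSch22} classified when the system is fully expressive and constructed codes for one duplication of odd length. They left open the cases of even length and of several duplications, and asked how much redundancy can be saved relative to codes for arbitrary bursts of insertions. Yohananov and Schwartz~\cite{YohSch23} showed that for $k\geq2$, a code correcting an unlimited number of duplications has size bounded independently of $n$. Their bound is doubly exponential in $k$. Sun and Ge~\cite{SunGe26} showed that one redundant symbol corrects any number of duplications of length at least $3\ceil{\log_q n}$, provided the duplications are disjoint. Bounds and constructions for a prescribed number of duplications were given by Zabokritskiy~\cite{Zab26}, following the single-error results of~\cite{Len19} for duplications without complement. To our knowledge, it was not known whether long duplications remain almost free when they may overlap, nor how many duplications a code of positive rate can correct.

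We answer both questions. Let $\rho_q(n,t,k)$ be the least redundancy of a code of length $n$ that corrects $t$ reverse-complement duplications of length $k$. Our main result, Theorem~\ref{th:main}, states that
\begin{equation}\label{eq:main}
\rho_q(n,t,k)=\Theta\Big(\min\Big\{n,\ t\log\Big(k+\frac nt\Big)\Big\}\Big)
\end{equation}
for all $2\leq k\leq n/2$, once $n$ and $t$ exceed constants. All the constants depend on $q$ alone. Thus, unlike in the tandem case and in the disjoint case, increasing the duplication length never reduces the order of the redundancy. On the other hand, a duplication costs only $\log k$ bits beyond its location, whereas an arbitrary burst of length $k$ has $k\log q$ bits of content. We also show that the largest number of duplications per letter correctable at a positive rate is $\Theta(1/\log_q k)$, and we determine exactly which pairs of strings have a common descendant. As a result, the doubly exponential bound of~\cite{YohSch23} is replaced by an exact formula, which equals $(1+o(1))q^k$ as $k\to\infty$. We do not determine the leading constant in~\eqref{eq:main}.

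Our proofs build on two earlier ideas. One is the double duplication by which~\cite{BenSch22} moves a letter two places toward the end of a string. The other is the observation in~\cite{YohSch23} that a string which can generate a block as its suffix can also absorb that block. In those papers, blocks are assembled one letter at a time, so the number of duplications grows with $k$. The new step is to move long factors as single units, and to carry a dictionary of short strings along the derivation. Any block we need is then assembled from at most three pieces, at a cost independent of $k$.

Section~\ref{sec:prelim} fixes notation. The rewriting theorem is proved in Section~\ref{sec:rewrite}. We use it in Section~\ref{sec:common} to characterize common descendants, and in Section~\ref{sec:codes} to bound the redundancy. Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

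Let $\Sigma$ be an alphabet of even size $q$, whose letters are grouped into complementary pairs $\{a,\com a\}$. For a string $x=x_0x_1\dots x_{n-1}$ we write $\abs x=n$ for its length, $x^R$ for its reversal, and $\com x$ for its letter-wise complement. Prefixes, suffixes and factors of length $k$ are called $k$-prefixes, $k$-suffixes and $k$-factors. If $y=y'gy''$, then this occurrence of $g$ has \emph{position} $\abs{y'}$ and \emph{depth} $\abs{y''}$. Logarithms are to base $2$ unless indicated.

Throughout, $k\geq2$ is the duplication length. A reverse-complement duplication is a step
\[ uvw\der uv\,\com v^Rw,\qquad \abs v=k, \]
and its \emph{cut} is the number $\abs{uv}$. We write $x\der^m z$ if $z$ is obtained from $x$ by $m$ consecutive duplications, and $x\der^*z$ if this holds for some $m\geq0$. Then $z$ is a \emph{descendant} of $x$. Two strings have a common descendant \emph{within $m$ steps} if each reaches it by at most $m$ duplications. We will often use the fact that $y\der^m y'$ implies $uyw\der^m uy'w$.

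\begin{definition}
Let $n\geq k$. A code $C\subseteq\Sigma^n$ \emph{corrects $t$ duplications} if no two distinct codewords have a common descendant within $t$ steps. The largest size of such a code is $A_q(n,t,k)$, and
\[ \rho_q(n,t,k)\eqdef\log\frac{q^n}{A_q(n,t,k)}. \]
We write $t=*$ when the number of duplications is unlimited.
\end{definition}

This agrees with the definition in~\cite{BenSch22}, which uses exactly $t$ duplications. Indeed, strings of equal length reach a common descendant in equally many steps, and it can be duplicated further.

For even $k$ the complement can be removed by a change of coordinates, a conjugacy that appears in~\cite{Zab26}.

\begin{lemma}\label{lem:conj}
Let $k$ be even. The bijection that complements the letters in odd positions turns the duplication at cut $p$ into the step $uvw\der uvv^Rw$ at the same cut.
\end{lemma}
\begin{IEEEproof}
The letter inserted in position $p+j$ is the complement of the letter in position $p-1-j$. These positions have opposite parities, so the two letters become equal. The letters of $w$ move by $k$ places and keep their parities.
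\end{IEEEproof}

From now on we use these coordinates whenever $k$ is even. Accordingly, we set
\[ \rv v\eqdef\begin{cases}\com v^R,& k\text{ odd},\\ v^R,& k\text{ even},\end{cases} \]
and a duplication is the step $uvw\der uv\rv vw$. In both cases $\rv{gh}=\rv h\,\rv g$, and applying the tilde twice restores a string. Hence
\begin{equation}\label{eq:copy}
v\der^2v\rv vv\qquad\text{and}\qquad vv\der v\rv vv\qquad\text{for all }v\in\Sigma^k.
\end{equation}
The \emph{class} of a letter $a$ is $\{a,\rv a\}$, and $\Gamma(y)$ denotes the union of the classes of the letters of $y$. A duplication does not change $\Gamma(y)$.

\section{Rewriting by Duplications}\label{sec:rewrite}

The goal of this section is to show that if $y$ is sufficiently rich near its end, then $yg$ and $yg'$ have a common descendant within a bounded number of steps. We first learn to write prescribed material at the end of a string, and then use this to exchange $g$ for $g'$.

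\subsection{Writing a Suffix}

The following lemma extends~\cite[Lemma 2]{BenSch22}. What matters for us is that two duplications move a long factor by a distance comparable to $k$.

\begin{lemma}\label{lem:move}
Let $y=ur$ with $\abs u\geq k$, and let $g$ be a suffix of $u$ with $1\leq\abs g\leq k/2$. Assume that $k$ is odd or $\abs r$ is even. Then $y\der^m ur'g$ for some string $r'$ and some $m\leq 2\abs r/k+5$.
\end{lemma}
\begin{IEEEproof}
If $\abs r$ is odd, then so is $k$, and we begin by duplicating the $k$-suffix of $y$. In either case, $g$ now has an even depth $e\leq\abs r+k$.

Put $h=k-\abs g\geq k/2$ and $d=\min\{h,e/2\}$. Write the current string as $u_0\,p\,g\,c\,c'\,r_1$, with $\abs p=h-d$ and $\abs c=\abs{c'}=d$. Both $pgc$ and $\rv g\,\rv p\,c'$ have length $k$, so
\[ u_0\,pgc\,c'r_1\ \der\ u_0\,pgc\,\underline{\rv c\,\rv g\,\rv p}\,c'r_1\ \der\ u_0\,pgc\,\rv c\,\rv g\,\rv p\,c'\,\underline{\rv{c'}\,p\,g}\,r_1, \]
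where the inserted factors are underlined. This round creates a new occurrence of $g$ of depth $e-2d$, and leaves intact the prefix that ends with the old occurrence.

We perform one round, and repeat on the new occurrence until its depth is $0$. Every round except the last lowers the depth by $2h\geq k$. There are therefore at most $\abs r/k+2$ rounds, and $m\leq1+2(\abs r/k+2)$.
\end{IEEEproof}

\begin{example}
Take $\Sigma=\Z_6$, $k=4$, $u=0012$, $g=12$ and $r=34$. One round with $d=1$ gives
\[ 001234\der00123\underline{3210}4\der0012332104\underline{4012}. \]
\end{example}

If the number of steps is of no concern, anything can be written. This is essentially the expressiveness theorem of~\cite{BenSch22}, and we include the short proof in the form we need.

\begin{lemma}\label{lem:letters}
If $\abs y\geq k$ and $w\in\Gamma(y)^*$, then $y\der^*y'w$ for some $y'$.
\end{lemma}
\begin{IEEEproof}
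Let $a$ be the last letter of $w$. Choose a $k$-factor $v$ of $y$ that contains $a$ or $\rv a$, and replace it by $v\rv vv$. The inserted part $\rv vv$ contains $a$. If $k$ is even, it contains $a$ at depths of both parities, since mirrored positions in $\rv vv$ have opposite parities. Lemma~\ref{lem:move} now gives a descendant $y_1a$ in which $y_1$ retains all the letters of $y$. Continue by induction, with $y_1$ and the rest of $w$.
\end{IEEEproof}

To control the number of steps, we write strings that consist of few pieces.

\begin{definition}
Let $y=uvr$ with $\abs v=k$. A string $w$ is an \emph{$s$-splice of $v$ in $y$} if it is a concatenation of at most $s$ pieces such that:
\begin{enumerate}
\item each piece has length between $1$ and $k/2$, and occurs inside the displayed copy of $v$;
\item if $k$ is even, this occurrence can be chosen so that its depth in $y$ has the same parity as the depth of the piece in $w$.
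\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:splice}
Let $y=uvr$ with $\abs v=k$ and $\abs r\leq Dk$, and let $w$ be an $s$-splice of $v$ in $y$. Then $y\der^m uvr'w$ for some $r'$ and some $m\leq(3^s-1)(D+9/2)$.
\end{lemma}
\begin{IEEEproof}
We use induction on $s$, the case of empty $w$ being trivial. Write $w=w'g$, where $g$ is the last piece. First derive $uv\rv vvr$. The last displayed copy of $v$ contains $g$ at a depth of at most $(D+1)k$, and this depth is even if $k$ is even. Apply Lemma~\ref{lem:move} to that occurrence. In total we use at most $2+2(D+1)+5=2D+9$ duplications and obtain $uvr_1g$, with the first copy of $v$ intact and $\abs{r_1}\leq(3D+9)k$.

Since $\abs{r_1}\equiv\abs r-\abs g\pmod k$, the string $w'$ is an $(s-1)$-splice of $v$ in $uvr_1$. By induction, the total number of steps is at most
\[ 2D+9+(3^{s-1}-1)(3D+9+9/2)=(3^s-1)(D+9/2). \]
\end{IEEEproof}

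\subsection{Exchanging a Suffix}

The next lemma applies the synchronization idea of~\cite{YohSch23} twice, once for each of two blocks.

\begin{lemma}\label{lem:exchange}
Let $w,w'\in\Sigma^k$, and assume that
\[ y_0\der^m y_1w\qquad\text{and}\qquad y_1w\rv ww\der^{m'}y_2w'. \]
Then both $y_0w$ and $y_0w'$ derive $y_2w'\rv{w'}w'$ in $m+m'+3$ steps.
\end{lemma}
\begin{IEEEproof}
By~\eqref{eq:copy},
\begin{align*}
y_0w&\der^m y_1ww\der y_1w\rv ww\der^{m'}y_2w'\der^2y_2w'\rv{w'}w',\\
y_0w'&\der^m y_1ww'\der^2y_1w\rv www'\der^{m'}y_2w'w'\der y_2w'\rv{w'}w'.
\end{align*}
\end{IEEEproof}

\begin{lemma}\label{lem:qual}
Let $\abs y\geq k$, $a,b\in\Gamma(y)$, and $e\in\Gamma(y)^*$. Then $ya$ and $yb$ have a common descendant that ends with $e$.
\end{lemma}
\begin{IEEEproof}
Let $v$ be the $k$-suffix of $y$, and write $y\rv vv=y_0f$ with $\abs f=k-1$. Then $ya\der^2y_0fa$ and $yb\der^2y_0fb$, and $\Gamma(y_0)=\Gamma(y)$. Lemma~\ref{lem:letters} supplies both hypotheses of Lemma~\ref{lem:exchange} for $w=fa$ and $w'=fb$. Apply Lemma~\ref{lem:letters} once more to the resulting common descendant.
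\end{IEEEproof}

For a quantitative version, the material we exchange must be available near the end of the string, and must remain so afterwards.

\begin{definition}
Let $\Gamma\subseteq\Sigma$ be non-empty and let $\lambda\geq1$. A string $\Delta\in\Gamma^*$ is a \emph{$\lambda$-dictionary for $\Gamma$} if every string in $\Gamma^\lambda$ occurs in $\Delta$ at both an even and an odd position. A string $y$ \emph{carries} $\Delta$ if $\abs y\geq k$ and $\Delta$ occurs within the last $\max\{k,2q\}$ letters of $y$.
\end{definition}

A $\lambda$-dictionary is also an $\ell$-dictionary for every $1\leq\ell\leq\lambda$. We denote by $W_\Gamma$ the $1$-dictionary that lists each letter of $\Gamma$ twice in a row, in some fixed order. Its length is at most $2q$.

We now come to the rewriting theorem.

\begin{theorem}\label{th:rewrite}
There is an absolute integer constant $c_0$ with the following property. Let $k\geq4q$, and let $y$ carry a $\lambda$-dictionary $\Delta$ for $\Gamma$ with $\abs\Delta\leq k/2$.
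\begin{enumerate}
\item If $g,g'\in\Gamma^\ell$ with $1\leq\ell\leq\lambda$, then $yg$ and $yg'$ have, within $c_0$ steps, a common descendant that carries $\Delta$.
\item If $a\in\Gamma$, then $y$ has, within $c_0$ steps, a descendant that carries $\Delta a$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Write $y=uv$ with $\abs v=k$, so that $\Delta$ is a factor of $v$. All the strings below begin with $uv$, and splices refer to this copy of $v$.

For the first claim, let $f$ be the $(k-\ell)$-suffix of $v$, and write $y\rv vv=y_0f$. Put $w=fg$ and $w'=fg'$. Then
\[ yg\der^2y_0w,\qquad yg'\der^2y_0w'. \]
We check that $w$ is a $3$-splice of $v$ in $y_0$. Since $\abs f\leq k-1$, we can split $f$ into at most two pieces of length at most $k/2$. As a suffix of $v$, the string $f$ has depth $k+\ell$ in $y_0$. Its depth in $w$ is $\ell$, so the parities agree when $k$ is even. The last piece, $g$, has length at most $\abs\Delta\leq k/2$, and occurs in $\Delta$ at depths of both parities. The same argument applies to $w'$.

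By Lemma~\ref{lem:splice} with $D=2$, we have $y_0\der^m y_1w$, where $y_1$ begins with $uv$ and $m$ is bounded by an absolute constant. In $y_1w\rv ww$ the depth of $v$ is at most $(m+4)k$, and differs from its depth in $y_0$ by a multiple of $k$. Thus $w'$ is still a $3$-splice. Lemma~\ref{lem:splice} gives $y_1w\rv ww\der^{m'}y_2w'$, where $y_2$ begins with $uv$ and $m'$ is also bounded by an absolute constant. By Lemma~\ref{lem:exchange}, $yg$ and $yg'$ both derive $z=y_2w'\rv{w'}w'$ in $m+m'+5$ steps.

It remains to bring the dictionary back to the end. Fix an occurrence of $\Delta$ in $v$. If its depth in $z$ is even, then $\Delta$ is a $1$-splice of $v$ in $z$. Otherwise $\Delta b$ is a $2$-splice for any $b\in\Gamma$, since $b$ occurs in $\Delta$ at both parities. The depth of $v$ in $z$ is at most $(m+m'+6)k$. Hence Lemma~\ref{lem:splice} writes $\Delta$ or $\Delta b$ as a suffix in a bounded number of steps, and the result carries $\Delta$.

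For the second claim, the same parity argument shows that one of $\Delta a$ and $\Delta aa$ is a $3$-splice of $v$ in $y$. Both have length at most $k/2+2\leq k$, so Lemma~\ref{lem:splice} with $D=0$ completes the proof.
\end{IEEEproof}

We will use the theorem through two corollaries. The first holds for every duplication length.

\begin{corollary}\label{cor:single}
There is an integer $c_1=c_1(q)$, independent of $k$, with the following property. If $y$ carries $W_\Gamma$ and $a,b\in\Gamma$, then $ya$ and $yb$ have, within $c_1$ steps, a common descendant that carries $W_\Gamma$.
\end{corollary}
\begin{IEEEproof}
For $k\geq4q$ apply Theorem~\ref{th:rewrite} with $\lambda=1$. For $k<4q$ apply Lemma~\ref{lem:qual}, with $e=W_\Gamma$, to the suffix of $y$ of length $\min\{\abs y,\max\{k,2q\}\}$. There are only finitely many choices of $k$, $\Gamma$, $a$, $b$ and this suffix, so the number of steps is bounded in terms of $q$.
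\end{IEEEproof}

The second shows that long duplications rewrite many letters at a time.

\begin{corollary}\label{cor:segment}
Let $\lambda\geq1$ and $k\geq10q^{2\lambda}$. If $y$ carries $W_\Gamma$ and $r,r'\in\Gamma^\ell$, then $yr$ and $yr'$ have, within
\[ c_0\big(5q^{2\lambda}+\ceil{\ell/\lambda}\big) \]
steps, a common descendant that carries $W_\Gamma$.
\end{corollary}
\begin{IEEEproof}
Fix $a\in\Gamma$. Starting from $W_\Gamma$, append for each $g\in\Gamma^\lambda$ the string $gg$ if $\lambda$ is odd, and $gag$ if $\lambda$ is even. This gives a $\lambda$-dictionary $\Delta$ with
\[ \abs\Delta\leq2q+(2\lambda+1)q^\lambda\leq5\lambda q^\lambda\leq5q^{2\lambda}\leq k/2. \]
Every prefix of $\Delta$ that extends $W_\Gamma$ is a $1$-dictionary. Applying the second part of Theorem~\ref{th:rewrite} once per appended letter, we derive from $y$ a string that carries $\Delta$, in at most $5c_0q^{2\lambda}$ steps. Now cut $r$ and $r'$ at the same places into $\ceil{\ell/\lambda}$ blocks of length at most $\lambda$. Apply the first part of Theorem~\ref{th:rewrite} to the blocks from left to right, each time using the common descendant of the preceding step as the new prefix.
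\end{IEEEproof}

\section{Common Descendants}\label{sec:common}

We next identify all the information in a string that survives arbitrary duplications. We also show that everything else can be erased in linearly many steps.

\begin{definition}
Let $\abs x\geq k$. A position $i\geq k$ of $x$ is \emph{new} if $x_i\notin\Gamma(x_0\dots x_{i-1})$. The \emph{signature} of $x$ consists of its $k$-prefix, the residue $\abs x\bmod k$, and the list of pairs $(x_i,\ i\bmod k)$, taken over the new positions $i$ in increasing order.
\end{definition}

\begin{example}
Let $\Sigma=\Z_4$ with $\com0=1$ and $\com2=3$, and let $k=3$. The strings $0100231$ and $0101200$ have the same signature: the prefix is $010$, the length is $1$ modulo $3$, and the list is $(2,1)$. The string $0102000$ has the list $(2,0)$ instead.
\end{example}

To state the number of steps, put $\lambda_k\eqdef\floor{\frac12\log_q(k/10)}$ and
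\[ \gamma_k\eqdef\frac1k+\begin{cases}2c_0/\lambda_k,&k\geq10q^2,\\ 2c_1,&k<10q^2.\end{cases} \]

\begin{theorem}\label{th:signature}
Two strings of length at least $k$ have a common descendant if and only if they have the same signature. If they do, and both have length at most $n$, then they have one within $\gamma_kn+b$ steps, where $b$ depends only on $q$ and $k$.
\end{theorem}
\begin{IEEEproof}
A duplication preserves the $k$-prefix and the length modulo $k$. Each letter it inserts belongs to a class that appears earlier. Hence no inserted position is new, and the other letters keep their status. They also keep their order, and their positions modulo $k$. The signature is therefore invariant.

Conversely, let $x$ and $x'$ have the same signature. Write
\[ x=p\,r_0\,a_1r_1\cdots a_jr_j,\qquad x'=p\,r'_0\,a_1r'_1\cdots a_jr'_j, \]
where $p$ is the $k$-prefix and $a_1,\dots,a_j$ are the letters in new positions. Then $j<q$, and $\abs{r_i}\equiv\abs{r'_i}\pmod k$ for all $i$. Both $r_i$ and $r'_i$ are strings over $\Gamma_i\eqdef\Gamma(pa_1\cdots a_i)$. For $i=0,\dots,j$, we construct a common descendant $y_i$ of the prefixes of $x$ and $x'$ that end with $r_i$ and $r_i'$, such that $y_i$ carries $W_{\Gamma_i}$.

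In stage $i$, start from $y=p$ if $i=0$, and from $y=y_{i-1}a_i$ otherwise. Every class in $\Gamma_i$ is represented among the last $\max\{k,2q\}+1$ letters of $y$. Applying Lemma~\ref{lem:letters} to this suffix, we replace $y$ by a descendant that ends with $W_{\Gamma_i}$. There are finitely many such suffixes, so the number of steps is bounded in terms of $q$ and $k$.

Next, repeatedly duplicate the $k$-suffix of the shorter of $yr_i$ and $yr_i'$ until their lengths agree. The two strings become $yr$ and $yr'$, where $r,r'\in\Gamma_i^{\ell_i}$ and $\ell_i=\max\{\abs{r_i},\abs{r_i'}\}$. We obtain $y_i$ from Corollary~\ref{cor:segment} with $\lambda=\lambda_k$ if $k\geq10q^2$, and from $\ell_i$ applications of Corollary~\ref{cor:single} otherwise.

Over all stages, equalizing the lengths takes at most $n/k$ steps on either side. Since $\sum_i\ell_i\leq2n$ and there are at most $q$ stages, the bound follows.
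\end{IEEEproof}

In particular, the system is confluent: any two descendants of a string have a common descendant. Counting signatures gives the size of an optimal code for an unlimited number of errors. Let $\beta$ be the size of a class, so that $\beta=2$ for odd $k$ and $\beta=1$ for even $k$. Let $Q=q/\beta$ be the number of classes, and let $S(k,s)$ denote the Stirling numbers of the second kind.

\begin{corollary}\label{cor:exact}
For $n\geq qk$,
\[ A_q(n,*,k)=\beta^k\sum_{s=1}^{Q}\sum_{j=0}^{Q-s}S(k,s)\,\frac{Q!}{(Q-s-j)!}\,(\beta k)^j. \]
Moreover, $A_q(n,t,k)=A_q(n,*,k)$ whenever $t\geq\gamma_kn+b$.
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{th:signature}, in both cases an optimal code contains one string of each signature. There are $\beta^kS(k,s)\,Q!/(Q-s)!$ prefixes that meet exactly $s$ classes. For each, a list of $j$ pairs can be chosen in $(\beta k)^j(Q-s)!/(Q-s-j)!$ ways. Every choice is realized at length $n\geq qk$: place each new letter at most $k$ positions after the previous one (or after the end of the prefix), and fill all other positions with the first letter of the prefix.
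\end{IEEEproof}

For fixed $q$ this number is $(1+o(1))q^k$ as $k\to\infty$. For instance, it equals $2^k+2k$ for the binary alphabet and even $k$, and $4^k+k2^{k+2}$ for the DNA alphabet and odd $k$.

\section{Multiple-Duplication-Correcting Codes}\label{sec:codes}

We now turn to a prescribed number of errors. The existence of good codes follows from counting derivations. The matching converse is where the rewriting theorem enters.

\subsection{An Upper Bound on the Redundancy}

A direct count allows up to $n+kt$ choices for each duplication. We improve on it by using the lexicographic normal form for partially commuting operations (see~\cite{AniKnu79}).

\begin{theorem}\label{th:upper}
For all $n\geq k$ and $t\geq1$,
\[ \rho_q(n,t,k)\leq2\log\binom{n+2kt}{t}\leq2t\log\Big(e\Big(2k+\frac nt\Big)\Big). \]
\end{theorem}
\begin{IEEEproof}
Let $\abs x=n$ and $x\der^tz$. Among all derivations of $z$ from $x$, take one whose sequence of cuts $p_1,\dots,p_t$ is lexicographically least. If $p_{i+1}\leq p_i-k$, then the cuts $p_i,p_{i+1}$ may be replaced by $p_{i+1},p_i+k$ without changing the outcome, which contradicts minimality. Hence the numbers $p_i+(i-1)k$ are strictly increasing. They lie in $\{1,\dots,n+2kt\}$, so there are at most $B=\binom{n+2kt}{t}$ such sequences.

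Given the sequence, $x$ determines $z$, and $z$ determines $x$. Thus $x$ has a common descendant within $t$ steps with at most $B^2$ strings of length $n$, itself included. A greedily chosen code has size at least $q^n/B^2$.
\end{IEEEproof}

\subsection{Lower Bounds on the Redundancy}

Assume that $k\leq n/2$. Starting at position $\floor{n/2}$, mark $N=\floor{n/(8q+4)}$ consecutive intervals of length $2q+1$, which we call \emph{slots}. At least $n/4$ positions follow the last slot. A slot is \emph{active} in $x\in\Sigma^n$ if its first $2q$ letters form $W_\Sigma$.

For a uniformly random $x$, the number of active slots is binomial with parameters $N$ and $q^{-2q}$. By the Chernoff bound, there is a constant $\eta=\eta(q)\in(0,1/4)$ such that, for all sufficiently large $n$,
\begin{equation}\label{eq:active}
\Pr(x\text{ has fewer than }\eta n\text{ active slots})\leq2^{-\eta n}.
\end{equation}
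In this subsection, $n$ is assumed large enough for~\eqref{eq:active} to hold.

The first bound accounts for the locations of the errors.

\begin{lemma}\label{lem:location}
If $j$ is an integer with $1\leq j\leq\eta n$ and $2c_1j\leq t$, then
\[ \rho_q(n,t,k)\geq\min\Big\{\eta n,\ j\log\frac{\eta n}{j}\Big\}-1. \]
\end{lemma}
\begin{IEEEproof}
Put two strings in the same group if they differ only in the last letters of active slots. Those letters do not affect which slots are active, so the groups partition $\Sigma^n$. A group with $M$ active slots is a copy of $\Sigma^M$.

Suppose two members of a group differ in at most $2j$ positions. Process these positions from left to right, maintaining a common descendant of the prefixes read so far. Just before each such position, the current common string has length at least $k$ and ends with $W_\Sigma$. Corollary~\ref{cor:single} therefore takes us past the position in at most $c_1$ steps. It follows that the two strings have a common descendant within $t$ steps.

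Hence a code $C$ that corrects $t$ duplications meets the group in a code of Hamming distance at least $2j+1$. If $M\geq\eta n$, the Hamming bound shows that $C$ contains at most a fraction $1/\binom Mj\leq(j/(\eta n))^j$ of the group. Together with~\eqref{eq:active}, this gives
\[ \frac{\abs C}{q^n}\leq2^{-\eta n}+\Big(\frac j{\eta n}\Big)^j. \]
\end{IEEEproof}

The second bound accounts for the amount of information that each error can hide.

\begin{lemma}\label{lem:content}
If $\lambda\geq1$ and $1\leq\ell\leq n/4$ are integers with $k\geq10q^{2\lambda}$ and $c_0(5q^{2\lambda}+\ceil{\ell/\lambda})\leq t$, then
\[ \rho_q(n,t,k)\geq\min\{\eta n,\ell\}-1. \]
\end{lemma}
\begin{IEEEproof}
Write each string that has an active slot as $yrw$, where $y$ ends with the copy of $W_\Sigma$ in the first active slot, and $\abs r=\ell$. The pairs $(y,w)$ partition these strings into groups of size $q^\ell$. By Corollary~\ref{cor:segment}, any two members of a group have a common descendant within $t$ steps. A code $C$ thus contains at most one string from each group, and~\eqref{eq:active} gives $\abs C/q^n\leq2^{-\eta n}+q^{-\ell}$.
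\end{IEEEproof}

Together, the three bounds determine the order of the redundancy.

\begin{theorem}\label{th:main}
For every even $q$ there are positive constants $c$, $c'$, $t_0$ and $n_0$ such that, for all $n\geq n_0$, $t\geq t_0$ and $2\leq k\leq n/2$,
\[ c\min\Big\{n,\ t\log\Big(k+\frac nt\Big)\Big\}\ \leq\ \rho_q(n,t,k)\ \leq\ c'\min\Big\{n,\ t\log\Big(k+\frac nt\Big)\Big\}. \]
\end{theorem}
\begin{IEEEproof}
The upper bound follows from Theorem~\ref{th:upper} and the trivial bound $\rho_q(n,t,k)\leq n\log q$.

For the lower bound, take $t_0=2c_1$ and abbreviate $\rho=\rho_q(n,t,k)$. Since $\rho$ is non-decreasing in $t$, the claim for $t=n$ implies it for $t>n$. We therefore assume $t\leq n$. All implied constants below depend only on $q$.

Apply Lemma~\ref{lem:location} with $j=\min\{\floor{t/(2c_1)},\floor{\eta n/2}\}$. Then $j=\Omega(t)$, and
\[ \log\frac{\eta n}j\geq\max\Big\{1,\ \log\frac nt-\log\frac1\eta\Big\}=\Omega\Big(1+\log\frac nt\Big). \]
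Since $t(1+\log(n/t))\leq2n$, we obtain
\begin{equation}\label{eq:first}
\rho+1=\Omega\Big(t\Big(1+\log\frac nt\Big)\Big).
\end{equation}

Let $\mu=\min\{k,t\}$. We claim that also
\begin{equation}\label{eq:second}
\rho+1=\Omega\big(\min\{n,\ t\log\mu\}\big).
\end{equation}
If $\mu<10c_0q^2$, this follows from~\eqref{eq:first}. Otherwise, set
\[ \lambda=\Big\lfloor\frac12\log_q\frac{\mu}{10c_0}\Big\rfloor\geq1,\qquad \ell=\min\Big\{\lambda\Big\lfloor\frac t{2c_0}\Big\rfloor,\ \Big\lfloor\frac n4\Big\rfloor\Big\}. \]
Then $10q^{2\lambda}\leq k$, and each of $5c_0q^{2\lambda}$ and $c_0\ceil{\ell/\lambda}$ is at most $t/2$. Since $\lambda=\Omega(\log\mu)$, Lemma~\ref{lem:content} gives~\eqref{eq:second}.

Finally, $k\leq\mu\cdot n/t$, both when $\mu=k$ and when $\mu=t$. Hence
\[ \log\Big(k+\frac nt\Big)\leq1+\log\mu+\log\frac nt. \]
Adding~\eqref{eq:first} and~\eqref{eq:second} proves the lower bound for $\rho+1$. The quantity $\min\{n,t\log(k+n/t)\}$ tends to infinity with $n$, uniformly in $t$ and $k$, so the added $1$ is absorbed by taking $n_0$ large.
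\end{IEEEproof}

In particular, for $t_0\leq t\leq n^{1-\epsilon}$ with fixed $\epsilon>0$, the optimal redundancy is $\Theta(t\log n)$ for \emph{every} $2\leq k\leq n/2$. The disjointness assumption in~\cite{SunGe26} therefore cannot be dropped, however long the duplications are within this range.

The theorem also shows how far apart duplication-correcting and deduplication-correcting codes can be. Small examples separating the two notions were given in~\cite{BenSch22}. At most $nq^{n-k}$ strings of length $n$ contain a factor $v\rv v$ with $\abs v=k$, and the remaining strings admit no deduplication at all. Thus, for $2\log_qn\leq k\leq n/2$, deduplications can be corrected with redundancy $o(1)$, while $t_0$ duplications already require $\Omega(\log n)$ bits.

\subsection{A Linear Number of Duplications}

Fix $q$ and $k$, and define the \emph{zero-rate threshold}
\[ \tau_q(k)\eqdef\sup\Big\{\tau\geq0:\ \limsup_{n\to\infty}\frac1n\log A_q(n,\floor{\tau n},k)>0\Big\}. \]

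\begin{theorem}\label{th:threshold}
For every even $q$ and every $k\geq2$ we have $0<\tau_q(k)\leq\gamma_k$. For fixed $q$ and $k\to\infty$,
\[ \frac{\frac12-o(1)}{\log_qk}\ \leq\ \tau_q(k)\ \leq\ \frac{4c_0+o(1)}{\log_qk}. \]
\end{theorem}
\begin{IEEEproof}
If $\tau>\gamma_k$, then by Corollary~\ref{cor:exact} the size $A_q(n,\floor{\tau n},k)$ is constant for large $n$. This proves both upper bounds, since $\lambda_k=(\frac12-o(1))\log_qk$.

By Theorem~\ref{th:upper}, the rate is positive whenever
\[ 2\tau\log\big(e(2k+1/\tau)\big)<\log q. \]
For fixed $k$ this holds for all sufficiently small $\tau>0$. For fixed $\epsilon\in(0,1)$ it holds at $\tau=(1-\epsilon)/(2\log_qk)$ once $k$ is large.
\end{IEEEproof}

Note that the constants in the last display of Theorem~\ref{th:threshold} do not depend on the alphabet size. We also remark that only the counting in Corollary~\ref{cor:exact} uses the fact that the complement has no fixed letters. Theorems~\ref{th:signature}, \ref{th:main} and~\ref{th:threshold} hold, with the same proofs, for any involution on an alphabet of size $q\geq2$. This includes duplications that are reversed but not complemented.

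\section{Conclusion}\label{sec:conc}

A bounded number of overlapping reverse-complement duplications can hide an arbitrary change to $\Theta(\log k)$ consecutive letters, as long as a dictionary is available nearby. From this we obtained the order of the optimal redundancy for all duplication lengths $2\leq k\leq n/2$, the order of the zero-rate threshold, and the exact size of optimal codes for $t\geq\gamma_kn+b$. For storage, the conclusion is that long reverse-complement duplications are easy to correct only as long as they do not interact.

Several problems remain. Our constants are far from tight, and we made no attempt to optimize $c_0$. It would be interesting to know whether $\tau_q(k)\log_qk$ converges, and to what limit. The leading coefficient of the redundancy for fixed $t$ may be harder to find, since the corresponding question for ordinary deletions has long resisted solution (see~\cite{EnG26} for recent progress).

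Another question concerns very few errors. A single long duplication can be corrected with one redundant symbol, whereas $t_0$ of them require $\Omega(\log n)$ bits. We do not know the least number of duplications at which this change occurs.

Finally, the codes of Theorem~\ref{th:upper} are obtained greedily. Efficiently encodable and decodable codes that attain~\eqref{eq:main} uniformly in $k$ have yet to be found.

\end{document}
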